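# Random corner cutting and Bochner–Riesz means on rough convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy constructed planar convex domains of prescribed affine dimension whose Bochner–Riesz means are bounded beyond the Seeger–Ziesler range. We give a short, self-contained proof of both of his theorems, with better exponents and no $\epsilon$-loss. The domain is a square whose corners are cut off repeatedly at random depths. One counting lemma replaces generalized Sidon sets, $\Lambda(p)$ sets and decoupling.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded open convex set containing $0$, with Minkowski functional $\rho$. Define
$$\widehat{B^\alpha_\Omega f}=(1-\rho)_+^\alpha\,\hat f .$$
A *$\delta$-cap* is the set of points of $\partial\Omega$ at distance less than $\delta$ from a given supporting line. Let $N(\Omega,\delta)$ be the least number of $\delta$-caps covering $\partial\Omega$. The *affine dimension* of $\Omega$ is
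$$\kappa_\Omega=\limsup_{\delta\to0}\frac{\log N(\Omega,\delta)}{\log(1/\delta)}\in[0,\tfrac12].$$

### Known results

Seeger and Ziesler [SZ] proved that $B_\Omega^\alpha$ is bounded on $L^q$, $4\le q\le\infty$, when $\alpha>\kappa_\Omega(1-4/q)$. For integers $m\ge2$ and $0<\kappa\le\frac1{4m-2}$, Cladek [Cl] constructed domains of dimension $\kappa$ for which $\alpha>\kappa\max\{\frac12-\frac2q,\,1-\frac{m+2}q\}$ suffices. Roy improved this as follows.

**Theorem A** ([R, Theorem 1.3]). *Let $m\ge2$ be an integer, $\epsilon>0$ and $\kappa\in(\frac1{2m+2},\frac1{2m}]$. There is a convex domain with $\kappa_\Omega=\kappa$ such that $B^\alpha_\Omega$ is bounded on $L^q$ when*
$$\alpha>\epsilon+\kappa\cdot\begin{cases}\frac12-\frac2q,&4\le q\le2m,\\[2pt] \frac12-\frac5{2q}+\frac1{4m},&2m\le q\le6m,\\[2pt] 1-\frac{3m+1}q,&6m\le q\le\infty.\end{cases}$$

**Theorem B** ([R, Theorem 1.4]). *Let $p>2$ and $\epsilon>0$. There is a convex domain with $\kappa_\Omega=1/p$ such that $B^\alpha_\Omega$ is bounded on $L^q$ when*
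$$\alpha>\epsilon+\kappa_\Omega\cdot\begin{cases}(\frac12-\frac1{3p})(\frac14-\frac1q)\big/(\frac14-\frac1{3p}),&4\le q\le3p,\\[2pt] 1-\frac{3p+2}{2q},&3p\le q\le\infty.\end{cases}$$

Roy's proof of Theorem A is the only one I know. It uses:

- the dense $B_m[g]$ sets of Bose–Chowla and Lindström;
- the extension of Bourgain–Demeter decoupling to Cantor sets in [C+];
- Cladek's multiplier theorem for domains of small additive energy;
- the $L^4$ and kernel estimates of [SZ].

Theorem B also uses Bourgain's $\Lambda(p)$ theorem.

More recently, Orponen and Roy [OR] used the Wang–Wu two-ends Furstenberg estimate to improve the case $\kappa=1/6$. They obtain the range $\alpha>\epsilon+\frac16\max\{0,\frac23-\frac4q,1-\frac{10}q\}$.

### What is new

For $0<\kappa<1/2$, put
$$\lambda_0(q)=\max\Big\{\kappa\Big(\frac12-\frac2q\Big),\ \kappa-\frac2q\Big\}.$$
The first entry is the maximum exactly when $q\le q_*:=4/\kappa-4$. Let $\lambda$ equal $\lambda_0$ at $q=4,6,8,\dots$ and at $q=\infty$, and let it be affine in $1/q$ between consecutive even integers. Thus $\lambda=\lambda_0$ except between the two even integers enclosing $q_*$. If $2/\kappa$ is an integer, then $\lambda=\lambda_0$ everywhere.

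**Theorem 1.** *For every $\kappa\in(0,\frac12)$ there is a convex domain $\Omega$ with $\kappa_\Omega=\kappa$ such that $B^\alpha_\Omega$ is bounded on $L^q(\mathbb R^2)$ whenever $4\le q\le\infty$ and $\alpha>\lambda(q)$.*

The proof uses none of the results listed above. Apart from elementary inequalities, it needs only Plancherel's theorem, Riesz–Thorin interpolation and the Borel–Cantelli lemma. A single estimate covers all even $q$, whereas [R] treats $q=4$, $2m$ and $6m$ separately.

**Theorem 1 implies Theorems A and B, even with $\epsilon=0$.** As a function of $1/q$, $\lambda$ is convex, because it is a piecewise affine interpolant of a convex function. The thresholds in A and B are piecewise affine in $1/q$, so it suffices to compare at their breakpoints. They agree with $\lambda$ at the ends, where $\lambda(4)=0$ and $\lambda(\infty)=\kappa$.

In Theorem A we have $q_*\ge8m-4\ge6m$. Hence
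$$\lambda(2m)=\kappa\big(\tfrac12-\tfrac1m\big),\qquad \lambda(6m)=\kappa\big(\tfrac12-\tfrac1{3m}\big)<\kappa\big(\tfrac12-\tfrac1{6m}\big).$$
This proves Theorem A, with a strictly smaller threshold for all $2m<q<\infty$.

In Theorem B we have $\lambda_0(q)\le\kappa(\frac12-\frac1q)$ for $q\le q_*+2=4p-2$. Let $q_1$ be the even integer in $(q_*,q_*+2]$. The function $\lambda$ obeys the same bound on $[4,q_1]$ by interpolation, and on $[q_1,4p-2]$ because $\lambda=\lambda_0$ there. Since $3p<4p-2$, we get $\lambda(3p)\le\kappa(\frac12-\frac1{3p})$, as required. ∎

At $\kappa=1/6$, Theorem 1 improves on [OR] for $12<q<\infty$, while [OR] is better for $4<q<12$. No optimality is claimed.

### The idea and its sources

Cladek and Roy place the corners of $\Omega$ on a parabola, where the $\delta^{-\kappa}$ curved pieces of the boundary have length $\delta^{1/2}$. We make the *slopes* equally spaced instead. The curved pieces then have the much smaller length $\delta^{1-\kappa}$. Their $n$-fold sums have room to be disjoint in the plane when $\delta^{-n\kappa}\delta^{2-2\kappa}\le1$, that is, when $2n\le q_*$. In Theorem A this already reaches the exponent $6m$, so $L^2$ orthogonality can replace decoupling.

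The outline, a reverse square function estimate followed by a maximal estimate, is that of Fefferman [F] and Córdoba [Co], extended to $n$-fold sums by Cladek [Cl]. Proposition 4 uses the broad–narrow idea of Bourgain and Guth [BG]. That sums from random fractals are evenly spread is a familiar principle; see [CS, SS]. Corner cutting goes back to de Rham. All estimates are proved below.

Implicit constants may depend on fixed parameters and cutoff functions. They never depend on the scales $k,K,\delta$, on the words $\omega,\tau$, or on the functions being estimated.

## 2. The domain

Fix $\kappa\in(0,\frac12)$ and put
$$r=2^{1-1/\kappa},\qquad \delta_k=2^{-k}r^k=2^{-k/\kappa},\qquad a=\frac1{2-2r},\qquad b=\frac{1+a}2 .$$
Then $0<r<\frac12<a<b<1$.

A *word* $\omega$ is a finite string of signs $\pm1$, and $|\omega|$ is its length. We write $\omega\succeq\tau$ if $\tau$ is a prefix of $\omega$, allowing equality. For $|\omega|=k$ let
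$$s_\omega=\sum_{i=1}^k\omega_i2^{-i},\qquad S_\omega=[s_\omega-2^{-k},\,s_\omega+2^{-k}].$$
The $S_\omega$ are the dyadic subintervals of $[-1,1]$.

Let $U_\omega$ be independent random variables, uniform on $(r,\frac12)$. Define points of the plane by
$$v_\emptyset=(0,-1-a),\qquad v_{\omega\pm}=v_\omega\pm r^kU_\omega\,(1,\ s_\omega\pm2^{-k})\quad(k=|\omega|).\tag{1}$$
Geometrically, $v_\omega$ is a corner between edges of slopes $s_\omega\pm2^{-k}$. We cut it off by a new edge $[v_{\omega-},v_{\omega+}]$ of slope $s_\omega$.

Let $x_\omega$ be the first coordinate of $v_\omega$. Put $I_\omega=[x_\omega-r^k,x_\omega+r^k]$, and write $tI_\omega$ for its concentric dilate. Since $r<U_\omega<\frac12$ and $\frac12+tr\le t$ for $t\ge a$,
$$I_{\omega-}\cap I_{\omega+}=\emptyset,\qquad tI_{\omega\pm}\subset tI_\omega\quad(t\ge a).\tag{2}$$
In particular, the intervals $I_\omega$ with $|\omega|=k$ are disjoint.

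The convex functions $\gamma_k(x)=-1-a+2^{-k}\sum_{|\omega|=k}|x-x_\omega|$ satisfy
$$\gamma_{k+1}(x)-\gamma_k(x)=2^{-k}\sum_{|\omega|=k}\big(r^kU_\omega-|x-x_\omega|\big)_+ .$$
By induction, the graph of $\gamma_k$ has vertices $v_\omega$, $|\omega|=k$, with adjacent slopes $s_\omega\pm2^{-k}$. The difference above is at most $\delta_k/2$ and is supported in the intervals $aI_\omega$. So $\gamma_k$ increases to a convex $1$-Lipschitz function $\gamma$, and
$$0\le\gamma-\gamma_k\le\delta_k,\qquad \gamma=\gamma_k\ \text{ outside }\bigcup_{|\omega|=k}aI_\omega.\tag{3}$$
It follows that
$$|\gamma(x)-\gamma_k(x_\omega)-s_\omega(x-x_\omega)|\le2\delta_k\qquad(x\in I_\omega,\ |\omega|=k).\tag{4}$$

Let $\Omega$ be the intersection of the four rotations of $\{\xi_2>\gamma(\xi_1)\}$ by multiples of $\pi/2$. It is the square $|\xi_1|+|\xi_2|<1+a$ with its four corners trimmed. The part removed at the bottom lies in the triangle with vertices $v_\emptyset$ and $(\pm a,-1)$. Hence the graph $\Gamma$ of $\gamma$ over $[-1,1]$ lies in $\partial\Omega$. Its part over $[-b,b]$ joins the midpoints of two sides of the square, so the four rotations of that part cover $\partial\Omega$.

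Since $\gamma(0)=U_\emptyset-1-a<-1$, symmetry and convexity give $[-1,1]\times\{0\}\subset\Omega$. Concavity of $1-\rho$ on vertical lines then gives
$$1-\rho(\xi)\gtrsim\xi_2-\gamma(\xi_1)\qquad(|\xi_1|\le1,\ \gamma(\xi_1)\le\xi_2\le0).\tag{5}$$

**Lemma 2.** *For every choice of the $U_\omega$, we have $\kappa_\Omega=\kappa$.*

*Proof.* By (3), the $2^k+1$ edges of $\gamma_k$ lie on supporting lines of $\Omega$, and every point of $\Gamma$ is within $\delta_k$ of one of them. Hence $N(\Omega,2\delta_k)\le4(2^k+1)$.

For the lower bound, consider the arc of $\Gamma$ over $I_\omega$, where $|\omega|=k$. Its chord has height $\gamma_k(x_\omega)+\delta_k$ at $x_\omega$, whereas
$$\gamma(x_\omega)=\gamma_{k+1}(x_\omega)\le\gamma_k(x_\omega)+\delta_k/2.$$
So the arc contains the vertices of a triangle of area at least $r^k\delta_k/2$ and diameter less than $3r^k$. It therefore lies in no strip of width $\delta_k/3$.

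Thus a $(\delta_k/3)$-cap contains none of these $2^k$ disjoint arcs. Being itself an arc of $\partial\Omega$, it meets at most two of them. Hence $N(\Omega,\delta_k/3)\ge2^{k-1}$. Since $2^k=\delta_k^{-\kappa}$ and $N(\Omega,\cdot)$ is monotone, the lemma follows. ∎

## 3. Counting and orthogonality

Given integers $A\ge1$ and $n\ge2$, put $D=\max\{1,2^nr^2\}$ and
$$Q_\omega=\{v_\omega+(x,\,s_\omega x+y):|x|\le r^k,\ |y|\le A\delta_k\}\qquad(k=|\omega|).$$
Call $(\tau_1,\dots,\tau_n)$ *$h$-broad* if all the $\tau_i$ extend one word $\tau$ by exactly $h$ letters and the closed intervals $S_{\tau_i}$ are pairwise disjoint.

**Lemma 3.** *Almost surely, for all integers $n\ge2$ and $A,h\ge1$, the following holds for all large $k$. For every $h$-broad tuple with $|\tau_i|\le k$, no point lies in more than $k^{2n+1}D^k$ of the sets*
$$Q_{\omega_1}+\dots+Q_{\omega_n}\qquad(\omega_i\succeq\tau_i,\ |\omega_i|=k).$$

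*Proof.* By countability we may fix $n,A,h$. All constants in this proof are deterministic. Fix $k$ and a broad tuple, and let
$$L(x,y)=\big(x,\ 2^{|\tau|}(y-s_\tau x)\big).$$
For $s\in S_\tau$ we have $L(1,s)=(1,t)$ with $|t|\le1$. Slopes from different intervals $S_{\tau_i}$ give values of $t$ at least $2^{-h}$ apart. Also, $LQ_{\omega_i}$ lies within $(A+2)r^k$ of $Lv_{\omega_i}$.

Say that $\boldsymbol\omega=(\omega_1,\dots,\omega_n)$ *hits* a point $z\in r^k\mathbb Z^2$ if
$$|L(v_{\omega_1}+\dots+v_{\omega_n})-z|\le n(A+3)r^k.$$
All tuples whose sumset contains $\xi$ hit a lattice point nearest to $L\xi$. So we fix $z$ and estimate the moments of the number $X$ of tuples that hit it.

*Adding one tuple.* Fix $\nu$ tuples, not necessarily distinct, where $0\le\nu<k$. Let $E$ be the event that they all hit $z$. Call a word *old* if it is a prefix of some $\tau_i$ or of an entry of one of these tuples. By (1), $E$ depends only on the $U_\sigma$ with $\sigma$ old.

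For a further tuple $\boldsymbol\omega$, let $k-d_i$ be the length of the longest old prefix of $\omega_i$. This prefix is either $\tau_i$ or a prefix of the $i$th entry of one of the fixed tuples. So at most $k^n2^{d_1+\dots+d_n}$ tuples $\boldsymbol\omega$ have a given vector $(d_1,\dots,d_n)$. Relabel so that $d_1\ge\dots\ge d_n$. We claim that
$$\mathbb P(E\text{ holds and }\boldsymbol\omega\text{ hits }z)\lesssim r^{d_1+d_2}\,\mathbb P(E).\tag{6}$$

Suppose first that $d_2\ge2$. For $i=1,2$, let $\sigma_i$ be the prefix of $\omega_i$ of length $k-d_i+1<k$. It is not old, and it is not a prefix of $\omega_j$ for $j\ne i$. Condition on all variables except $U_{\sigma_1}$ and $U_{\sigma_2}$. This determines whether $E$ holds, and (1) gives
$$L(v_{\omega_1}+\dots+v_{\omega_n})=\text{const}\pm r^{k-d_1+1}U_{\sigma_1}(1,t_1)\pm r^{k-d_2+1}U_{\sigma_2}(1,t_2),$$
where $|t_1-t_2|\ge2^{-h}$. This point is uniformly distributed on a parallelogram of area $\gtrsim r^{2k-d_1-d_2}$. To hit $z$, it must lie in a disc of area $\lesssim r^{2k}$. This proves (6) in this case.

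If $d_1\ge2>d_2$, use only $U_{\sigma_1}$ and the first coordinate. This gives the factor $r^{d_1}\lesssim r^{d_1+d_2}$. If $d_1\le1$, then (6) is trivial.

*The moments.* Since $2r<1$,
$$2^{d_1+\dots+d_n}r^{d_1+d_2}\le(2r)^{d_1-d_2}(2^nr^2)^{d_2}\le D^k.$$
There are at most $k^n$ vectors $(d_i)$. Summing (6) over $\boldsymbol\omega$ therefore gives $\mathbb E[X1_E]\le Ck^{2n}D^k\,\mathbb P(E)$. Summing this over the $\nu$ fixed tuples gives
$$\mathbb EX^{\nu+1}\le Ck^{2n}D^k\,\mathbb EX^\nu .$$
Hence $\mathbb EX^k\le(Ck^{2n}D^k)^k$, and Markov's inequality yields
$$\mathbb P(X>k^{2n+1}D^k)\le(C/k)^k.$$

There are at most $2^{(k+1)n}$ broad tuples. Only points with $|z|\lesssim2^k$ can be hit, and there are $O((2/r)^{2k})$ of them. So the probability of failure at level $k$ is at most $(C'/k)^k$. This is summable, and the Borel–Cantelli lemma applies. ∎

From now on, fix a choice of the $U_\omega$ for which the conclusion of Lemma 3 holds.

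**Proposition 4.** *Suppose that $f_\omega\in L^2(\mathbb R^2)$ has Fourier support in $Q_\omega$ for each $|\omega|=k$. Put $G=(\sum_\omega|f_\omega|^2)^{1/2}$. Then for every integer $n\ge2$ and every $\epsilon>0$,*
$$\Big\|\sum_{|\omega|=k}f_\omega\Big\|_{2n}\lesssim2^{\epsilon k}D^{k/(2n)}\|G\|_{2n}.$$

*Proof.* Choose $h$ with $2^{\epsilon h}\ge4n$. Bounded values of $k$ are covered by Cauchy–Schwarz, so assume that $k$ is large. For $|\tau|\le k$ put $f_\tau=\sum_{\omega\succeq\tau}f_\omega$.

At a given point, choose $\tau$ to maximize $2^{\epsilon|\tau|}|f_\tau|$. Then $|f_\emptyset|\le2^{\epsilon k}|f_\tau|$ at that point, and we may assume $f_\tau\neq0$ there. If $|\tau|>k-h$, then $|f_\tau|\le2^{h/2}G$.

Otherwise, write $f_\tau=\sum_\sigma f_\sigma$, summing over the $2^h$ extensions of $\tau$ by $h$ letters. By maximality, each term has modulus at most $|f_\tau|/(4n)$. The terms of modulus less than $2^{-h-1}|f_\tau|$ contribute at most $|f_\tau|/2$ in total. So at least $2n$ terms have modulus at least $2^{-h-1}|f_\tau|$. Order $2n$ of them by $s_\sigma$ and keep every second one. This gives an $h$-broad tuple.

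We conclude that, at every point,
$$|f_\emptyset|^{2n}\lesssim2^{2n\epsilon k}\Big(G^{2n}+\sum_{h\text{-broad}}|f_{\tau_1}\cdots f_{\tau_n}|^2\Big).$$
The product $f_{\omega_1}\cdots f_{\omega_n}$ has Fourier support in $Q_{\omega_1}+\dots+Q_{\omega_n}$. By Plancherel, Cauchy–Schwarz and Lemma 3,
$$\int|f_{\tau_1}\cdots f_{\tau_n}|^2\le k^{2n+1}D^k\sum_{\omega_1\succeq\tau_1,\dots,\omega_n\succeq\tau_n}\int|f_{\omega_1}\cdots f_{\omega_n}|^2.$$
Each $(\omega_1,\dots,\omega_n)$ extends at most $k$ broad tuples, since it extends at most one of each length. Therefore
$$\int|f_\emptyset|^{2n}\lesssim2^{2n\epsilon k}k^{2n+2}D^k\int G^{2n}.$$
As $\epsilon$ is arbitrary, the power of $k$ can be absorbed. ∎

## 4. Pieces of the multiplier

The function $\rho$ is not smooth, but its convexity gives enough kernel decay. The following lemma is a form of Bernstein's classical argument for absolute convergence.

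**Lemma 5.** *Let $F\in C_c^\infty(\mathbb R)$ and $\chi\in C_c^\infty(\mathbb R^2)$. Let $g:\mathbb R^2\to\mathbb R$ be convex, with $|g|\le C$ on the $c$-neighbourhood of $\operatorname{supp}\chi$. Then $u=\chi\cdot F(g)$ satisfies*
$$\int|\check u(y)|^2(1+|y|)^{5/2}\,dy\lesssim1,$$
*and hence $\|\check u\|_1\lesssim1$. The constants depend only on $F$, $C$, $c$, $\|\chi\|_{C^2}$ and the diameter of $\operatorname{supp}\chi$.*

*Proof.* By mollification and Fatou's lemma we may assume that $g$ is smooth. Convexity gives $|\nabla g|\lesssim1$ on $\operatorname{supp}\chi$, and $|\partial_i\partial_jg|\le\Delta g$ everywhere. Take a smooth $\tilde\chi\ge1_{\operatorname{supp}\chi}$ supported in the $c$-neighbourhood, with $\|\Delta\tilde\chi\|_1\lesssim1$. Then $\int\tilde\chi\,\Delta g=\int g\,\Delta\tilde\chi\lesssim1$.

The chain rule now gives $\|u\|_2+\|\nabla u\|_\infty+\|\nabla^2u\|_1\lesssim1$. Consequently,
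$$\|\nabla u(\cdot+z)-\nabla u\|_2^2\le2\|\nabla u\|_\infty\,|z|\,\|\nabla^2u\|_1\lesssim|z|.$$
Apply Plancherel with $z=e_1/(4R)$ and $z=e_2/(4R)$. This gives
$$\int_{R\le\max(|y_1|,|y_2|)\le2R}|\check u|^2\lesssim R^{-3}.$$
Summing over $R=1,2,4,\dots$ proves the weighted bound. Cauchy–Schwarz gives the $L^1$ bound. ∎

Fix $\beta\in C_c^\infty(0,1)$. For small $\delta>0$ put $\mu_\delta=\beta((1-\rho)/\delta)$. Let $T[\psi]$ be the operator with multiplier
$$\psi(\xi_1)\,\mu_\delta(\xi)\,1_{\{\xi_2<0\}}.$$
If $\psi$ is supported in $[-1,1]$, then by (5) this multiplier is supported where
$$0\le\xi_2-\gamma(\xi_1)\lesssim\delta.\tag{7}$$

Let $|\omega|=k$. Call a smooth function $\psi$ a *flat bump in $I_\omega$ of slope $s$* if there is an interval $J\subset I_\omega$ such that:

- on $J$, the function $\gamma$ is within $O(\delta)$ of an affine function $\ell$ of slope $s$;
- $\psi$ is supported in $J$, at distance $\gtrsim r^k$ from its endpoints;
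- $|\psi^{(j)}|\lesssim r^{-jk}$ for $j=0,1,2$.

Put $w(t)=\sum_{j\ge0}2^{-5j/4}e^{-\pi(t/2^j)^2}$. This function is even and integrable, and $w(t)\gtrsim(1+|t|)^{-5/4}$. Its Fourier transform is even, positive and decreasing on $[0,\infty)$, so it has bounded variation. Define
$$Hf(x)=\int f(x-tr^{-k}e_1)\,w(t)\,dt,\qquad M_sf(x)=\int f\big(x-t\delta^{-1}(-s,1)\big)\,w(t)\,dt.$$
These operators are symmetric, preserve positivity, and are uniformly bounded on every $L^q$.

**Lemma 6.** *If $\psi$ is a flat bump in $I_\omega$ of slope $s$, then the kernel of $T[\psi]$ has $L^1$ norm $O(1)$, and*
$$|T[\psi]f|^2\lesssim HM_s(|f|^2).$$

*Proof.* Substitute $\xi_1=x_\omega+r^k\eta_1$ and $\xi_2=\ell(\xi_1)+\delta\eta_2$. The function $g(\eta)=(\rho(\xi)-1)/\delta$ is convex. Since $\rho$ is Lipschitz and equals $1$ on $\Gamma$, we have $|g(\eta)|\lesssim1+|\eta_2|$ when $\xi_1\in J$.

By (7), $|\eta_2|\lesssim1$ on the support of the multiplier. So for small $\delta$ the multiplier equals
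$$u(\eta)=\psi(x_\omega+r^k\eta_1)\,\chi_0(\eta_2)\,\beta(-g(\eta))$$
for a fixed $\chi_0\in C_c^\infty(\mathbb R)$. Lemma 5 applies with uniform constants. It gives $\|\check u\|_1\lesssim1$, which is the first assertion, and
$$\int\frac{|\check u(y)|^2}{w(y_1)w(y_2)}\,dy\lesssim1.$$
Undoing the substitution,
$$|T[\psi]f(x)|\le\int|\check u(y)|\,\big|f\big(x-y_1r^{-k}e_1-y_2\delta^{-1}(-s,1)\big)\big|\,dy.$$
Now apply Cauchy–Schwarz with the weight $w(y_1)w(y_2)$. ∎

The next lemma follows Córdoba's argument [Co]. We prove its maximal estimate by comparing directional averages on the Fourier side, in the spirit of [NSW].

**Lemma 7.** *Fix $k\ge0$ and $c\in\mathbb R$. For each $|\omega|=k$, let $\psi_\omega$ be a flat bump in $I_\omega$ of slope $s_\omega+c$. Then for $4\le q\le\infty$, uniformly in $c$,*
$$\Big\|\Big(\sum_{|\omega|=k}|T[\psi_\omega]f|^2\Big)^{1/2}\Big\|_q\lesssim(k+1)\,2^{k(\frac12-\frac2q)}\|f\|_q.$$

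*Proof.* Lemma 6 gives the case $q=\infty$. By the $\ell^2$-valued Riesz–Thorin theorem, it remains to treat $q=4$.

Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$, and let $P_j$ have multiplier $\zeta(r^{-k}\xi_1-j)$. The integers $j(\omega)=\lfloor r^{-k}x_\omega\rfloor$ are distinct, and $T[\psi_\omega]=T[\psi_\omega]P_{j(\omega)}$. The numbers $P_{-j}f(x)$ are the Fourier coefficients of the $1$-periodization of $t\mapsto f(x-tr^{-k}e_1)\check\zeta(t)$. So Parseval and Cauchy–Schwarz give
$$\sum_{j\in\mathbb Z}|P_jf|^2\lesssim H(|f|^2).\tag{8}$$

Write $M_\tau=M_{s_\tau+c}$, and let $\tau'$ be $\tau$ without its last letter. Telescoping along prefixes gives
$$\max_{|\omega|=k}|M_\omega g|\le|M_\emptyset g|+\sum_{j=1}^k\Big(\sum_{|\tau|=j}|(M_\tau-M_{\tau'})g|^2\Big)^{1/2}.$$
The multiplier of $M_s$ is $\hat w((\xi_2-s\xi_1)/\delta)$. For each $\xi$, its total variation in $s$ is at most that of $\hat w$. For $|\tau|=j$, the segments from $s_{\tau'}$ to $s_\tau$ lie in the non-overlapping intervals $S_\tau$. Hence the absolute values of the multipliers of $M_\tau-M_{\tau'}$, $|\tau|=j$, have sum $O(1)$. By Plancherel,
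$$\Big\|\max_{|\omega|=k}|M_\omega g|\Big\|_2\lesssim(k+1)\|g\|_2.\tag{9}$$

For $g\ge0$, apply Lemma 6 to $P_{j(\omega)}f$, and then use (8) and (9):
$$\begin{aligned}\int\sum_\omega|T[\psi_\omega]f|^2\,g&\lesssim\int\sum_\omega|P_{j(\omega)}f|^2\,M_\omega Hg\\ &\lesssim\int H(|f|^2)\,\max_\omega M_\omega Hg\ \lesssim\ (k+1)\|f\|_4^2\|g\|_2.\end{aligned}$$
The case $q=4$ follows by duality. ∎

## 5. Proof of Theorem 1

Lemma 2 gives $\kappa_\Omega=\kappa$. Fix $\alpha>0$.

**Decomposition in $\rho$.** Choose $\theta\in C_c^\infty(0,1)$ with $\sum_{K\in\mathbb Z}\theta(2^{K/\kappa}t)=1$ for $t>0$, and take $\beta(t)=t^\alpha\theta(t)$. For a large fixed $K_0$,
$$(1-\rho)_+^\alpha=F(\rho)+\sum_{K\ge K_0}\delta_K^\alpha\,\mu_{\delta_K}$$
with some $F\in C_c^\infty(\mathbb R)$. By Lemma 5, the multiplier $F(\rho)$ has an integrable kernel. It therefore suffices to show, for every $\epsilon>0$, that
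$$\|(\mu_{\delta_K}\hat f)^\vee\|_q\lesssim\delta_K^{-\lambda(q)-\epsilon}\|f\|_q.\tag{10}$$
By Riesz–Thorin we may assume that $q$ is an even integer or $\infty$. Put $\delta=\delta_K$.

Choose $\phi\in C_c^\infty(-1,1)$ equal to $1$ on a neighbourhood of $[-b,b]$. The four rotations of the interior of $\{\xi:\phi(\xi_1)=1,\ \xi_2<0\}$ cover $\partial\Omega$. Take a fixed smooth partition of unity near $\partial\Omega$ subordinate to this cover. By the symmetry of $\Omega$, it then suffices to prove the bound (10) for $T[\phi]$.

**Decomposition into flat bumps.** Let $\phi_\omega(x)=\phi(r^{-|\omega|}(x-x_\omega))$. Telescoping gives
$$\phi=\sum_{|\omega|=K}\phi_\omega+\sum_{k=0}^{K-1}\sum_{|\omega|=k}(\phi_\omega-\phi_{\omega-}-\phi_{\omega+}).$$
For $|\omega|=K$, (4) shows that $\phi_\omega$ is a flat bump in $I_\omega$ of slope $s_\omega$.

Now let $|\omega|=k<K$. The set $I_\omega\setminus(aI_{\omega-}\cup aI_{\omega+})$ consists of three intervals. By (3), $\gamma=\gamma_{k+1}$ on these intervals, so $\gamma$ is affine on them, with slopes $s_\omega-2^{-k}$, $s_\omega$ and $s_\omega+2^{-k}$.

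Fix $b'\in(b,1)$ with $\operatorname{supp}\phi\subset[-b',b']$. By (2), the function $\phi_\omega-\phi_{\omega-}-\phi_{\omega+}$ is supported in $b'I_\omega$ and vanishes on $bI_{\omega-}\cup bI_{\omega+}$. Since $a<b$, it is a sum of three flat bumps, one with each of these slopes.

Thus $T[\phi]$ is a sum of $3K+1$ operators
$$T=\sum_{|\omega|=k}T[\psi_\omega],\qquad k\le K,$$
each satisfying the hypotheses of Lemma 7 with $c\in\{0,\pm2^{-k}\}$. By (4), (7) and $\delta\le\delta_k$, the multiplier of $T[\psi_\omega]$ is supported in $Q_\omega$, for a fixed $A$.

**The estimate.** For $q=\infty$, Lemma 6 shows that the kernel of $T$ has $L^1$ norm $\lesssim2^k=\delta_k^{-\lambda(\infty)}$.

For $q=2n$, the definitions of $D$ and $r$ give
$$D^{1/q}\,2^{\frac12-\frac2q}=\max\big\{2^{\frac12-\frac2q},\ 2^{1-\frac2{\kappa q}}\big\}=2^{\lambda(q)/\kappa}.$$
So Proposition 4 and Lemma 7 give, for Schwartz $f$,
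$$\|Tf\|_q\lesssim(k+1)\,2^{\epsilon k}\,\delta_k^{-\lambda(q)}\|f\|_q.$$

Since $\lambda(q)\ge0$, we may replace $k$ by $K$ in both bounds. Summing the $3K+1$ terms gives (10), because $K^22^{\epsilon K}\lesssim\delta_K^{-\epsilon}$. This proves Theorem 1. ∎
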